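\documentclass{scrartcl}
\usepackage[a4paper,margin=24mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\let\epsilon\varepsilon
\let\phi\varphi
\newcommand{\R}{\mathbb{R}}
\newcommand{\dt}{\Delta t}
\newcommand{\I}{\operatorname{I}}
\newcommand{\sech}{\operatorname{sech}}
\newcommand{\spn}{\operatorname{span}}
\newcommand{\scp}[2]{\langle #1,#2\rangle}
\renewcommand{\O}{\mathcal{O}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cE}{\mathcal{E}}

\title{Linear Error Growth of Conservative Numerical Methods for Dispersive Solitary Waves}
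\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that conservation of one nonlinear invariant limits the error of a numerical solitary wave to linear growth in time. The methods are the fully-discrete schemes of Ranocha, Mitsotakis, and Ketcheson, with central differences of order $q$ on the real line and explicit relaxation Runge-Kutta methods of order $p$ under a CFL condition. Let $\epsilon=\dt^p+\Delta x^q$ and $\delta>0$. For every linearly stable solitary wave and all $t\le\epsilon^{-1+\delta}$, the error is at most $C(1+t)\epsilon$ and the error in the shape of the wave is at most $C\epsilon$. One proof covers six models, four of them quasilinear. The stability hypothesis is verified for all smooth elevation waves of the Benjamin-Bona-Mahony (BBM), Camassa-Holm, and Degasperis-Procesi equations, for Fornberg-Whitham waves of speed up to $1.33$, and for small waves of the Holm-Hone equation and the BBM-BBM system.
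\end{abstract}

\section{Introduction}

The speed of a solitary wave depends on its amplitude. A numerical method that lets the amplitude drift therefore misplaces the wave by an amount that is quadratic in time. A method that conserves a suitable nonlinear invariant is expected to make an error that is only linear in time, and this expectation is a main reason for building conservative schemes. Ranocha, Mitsotakis, and Ketcheson \cite{RMK} combined summation by parts (SBP) operators, split forms, and relaxation Runge-Kutta methods to obtain such schemes for six models: the Benjamin-Bona-Mahony (BBM), Fornberg-Whitham (FW), Camassa-Holm (CH), Degasperis-Procesi (DP), and Holm-Hone (HH) equations and the BBM-BBM system. They left error estimates and the growth of the error open. Ranocha, Quezada de Luna, and Ketcheson \cite{RQK} then observed linear growth numerically for the last five models, without a proof.

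The theory of this effect begins with de Frutos and Sanz-Serna \cite{FS}, who treated the Korteweg-de Vries (KdV) equation. It was extended to the nonlinear Schr\"odinger (NLS) equation, the BBM equation, and related semilinear models \cite{DS,AD,AlD}. These works discretize time only. They expand the global error in powers of $\dt$ and show that the leading coefficient grows linearly, but they control the remainder only on bounded time intervals. Long-time bounds for the error itself are known for the NLS equation. Bambusi, Faou, and Gr\'ebert \cite{BFG} treat standing waves under fully-discrete splitting methods. Bernier and Faou \cite{BF} treat traveling waves, with continuous time, up to $t\sim\Delta x^{-2+\delta}$. Both use the Hamiltonian structure of a semilinear discretization. The schemes of \cite{RMK} are not symplectic, their one nonlinear invariant does not control the distance to the wave, and four of the equations are quasilinear.

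Here we prove linear error growth for the finite difference schemes of \cite{RMK} on the real line. If the solitary wave $\phi(x-ct)$ of the differential equation is linearly stable, then the numerical solution satisfies
\[
 \|w^n-\phi(\cdot-ct_n)\|\le C(1+t_n)\,\epsilon
 \quad\text{for } t_n\le\epsilon^{-1+\delta},\qquad \epsilon=\dt^p+\Delta x^q .
\]
There is no remainder term, the orders $p$ and $q$ are arbitrary, and the time step may be proportional to $\Delta x$. At $t\sim\epsilon^{-1}$ the bound reaches the size of the wave, so the time range is within a factor $\epsilon^\delta$ of the longest one on which it is informative.

The proof has two parts. First, conservation allows the local error to be absorbed into a correction of the profile. This is the mechanism found in \cite{FS}. The resulting estimate loses derivatives and does not close by itself. The second part is a bound $C(1+t)^{1/2}$ for a discrete Sobolev norm of arbitrarily high order, with an exponent that does not depend on the order. It holds because short waves on the grid cannot keep up with the solitary wave. We exploit this with an increasing weight that travels with the wave, in the manner of Kato \cite{Kato} and Martel and Merle \cite{MM}, and carry the weight through the Runge-Kutta stages. The idea of recovering lost derivatives from slowly growing discrete Sobolev norms is taken from \cite{BF}, where the exponent increases with the order.

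Section~\ref{sec:sbp} puts the six semidiscretizations into one form, and Section~\ref{sec:relax} analyzes a relaxation step. The main result is Theorem~\ref{thm:main} in Section~\ref{sec:growth}. Its hypothesis is checked for each equation in Section~\ref{sec:specific}. Section~\ref{sec:summary} collects the results and states their limits.

\section{Summation by parts semidiscretizations}
\label{sec:sbp}

We write $\scp{\cdot}{\cdot}$ and $\|\cdot\|$ for the $L^2(\R)$ inner product and norm, and $\|\cdot\|_j$ for the $H^j$ norm. Constants in $\lesssim$, $\asymp$, and $\O$ never depend on the step sizes or on the number of steps.

\subsection{Finite difference operators}

Let $h=\Delta x\le1$, $\tau w=w(\cdot+h)$, and $\nabla=(\tau-\I)/h$. Let $D_1=h^{-1}\sum_ld_l\tau^l$ and $D_2$ be the standard central differences of even order $q$ on $q+1$ points. They are SBP operators: $D_1$ is skew-symmetric and $D_2$ is symmetric. Their symbols $is_1(h\xi)/h$ and $-s_2(h\xi)/h^2$ satisfy
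\begin{equation}\label{eq:symbols}
 s_1'(\vartheta)\le1,\qquad s_2(\vartheta)\asymp\vartheta^2\qquad(|\vartheta|\le\pi).
\end{equation}
Indeed, $1-s_1'$ is a polynomial of degree $q/2$ in $\cos\vartheta$ with mean one and a zero of order $q$ at $\vartheta=0$. Hence it is a positive multiple of $(1-\cos\vartheta)^{q/2}$. The function $s_2$ is a partial sum of the series of $\vartheta^2$ in powers of $\sin^2(\vartheta/2)$, whose coefficients are positive. The symmetric operator $T=\sum_lld_l\tau^l$ has symbol $s_1'(h\xi)$, so $T\le\I$.

A function on the grid $h\mathbb{Z}$ is identified with its interpolant whose Fourier transform is supported in $[-\pi/h,\pi/h]$. Then $\scp{\cdot}{\cdot}$ is the grid inner product with mass matrix $h\I$, and $\|w\|_j\asymp\sum_{i\le j}\|\nabla^iw\|$. Let $P$ denote sampling followed by interpolation. The aliasing formula gives
\begin{equation}\label{eq:alias}
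 \|Pg-g\|_j\lesssim h^{2q}\|g\|_{j+2q}.
\end{equation}

\subsection{Split forms}

Smooth solitary waves of the CH, DP, and HH equations live on a constant background $\kappa>0$. In terms of the deviation $w$ from the background, the semidiscretizations of \cite[Section~4]{RMK} read
\begin{equation}\label{eq:semi}
 \partial_tw=f_h(w),\qquad A_hf_h(w)=-\kappa D_1A_hw-\Sigma D_1w+Q_h(w),
\end{equation}
with the data in Table~\ref{tab:forms}. Here $A_h=\I-D_2$ has order $r=2$, except for HH, where $A_h=(\I-D_2)(4\I-D_2)$ has order $r=4$. The number $\theta$ marks the quasilinear equations.

\begin{table}[htb]
\centering\small
\caption{The six models. We write $b_h(w)=\frac13(D_1w^2+wD_1w)$, and $w=(\zeta,u)$ for BBM-BBM.}
\label{tab:forms}
\begin{tabular}{lcccll}
\toprule
 &$\kappa$&$\theta$&$\Sigma$&$Q_h(w)$&$2J_h(w)$\\
\midrule
BBM&$0$&$0$&$1$&$-b_h(w)$&$\scp{w}{A_hw}$\\
FW&$0$&$1$&$1$&$-A_hb_h(w)$&$\scp ww$\\
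CH&$>0$&$1$&$2\kappa$&$-3b_h(w)+\frac12D_1(wD_2w)+\frac12D_2(wD_1w)$&$\scp{w}{A_hw}$\\
DP&$>0$&$1$&$3\kappa$&$-(4\I-D_2)b_h(w)$&$\scp{w}{A_h(4\I-D_2)^{-1}w}$\\
HH&$>0$&$1$&$8\kappa$&$-D_1(wA_hw)-(D_1w)A_hw$&$\scp{w}{A_hw}$\\
BBM-BBM&$0$&$0$&$\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$&$-D_1(\zeta u,\frac12u^2)$&$\scp ww+\scp{\zeta}{u^2}$\\
\bottomrule
\end{tabular}
\end{table}

These formulas use only shifts and products, so they also make sense for functions on $\R$. We call this the \emph{line version} of the scheme. It commutes with all translations, and sampling turns it into the \emph{grid version}. In both versions, summation by parts gives, as in \cite{RMK},
\begin{equation}\label{eq:cons}
 J_h'(w)f_h(w)=0,\qquad \int f_h(w)=0,
\end{equation}
the latter for sufficiently decaying $w$. Dropping the subscript $h$ means replacing $D_i$ by $\partial_x^i$. Thus $\partial_tw=f(w)$ is the differential equation.

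\subsection{Solitary waves}

\begin{definition}\label{def:wave}
A \emph{solitary wave} of speed $c$ is an even Schwartz function $\phi$ with $f(\phi)=-c\phi'$ such that
\[
 0\le\kappa+\theta\phi\le U_{\max}<c,\qquad c>\kappa+\|\Sigma A^{-1}\|_{L^2\to L^2},\qquad J''(\phi)[\phi',\phi']\ne0,
\]
where $U_{\max}=\max(\kappa+\theta\phi)$.
\end{definition}

The linearization in the moving frame is $\cL=c\partial_x+f'(\phi)$. For each model, $Q(w)=-\partial_x\mathcal{Q}(w)$ for a quadratic differential polynomial $\mathcal Q$. Moreover, $\mathcal{Q}'(\phi)v-\theta\phi Av$ has order less than $r$ in $v$ and decaying coefficients. Hence
\begin{equation}\label{eq:flux}
 \cL=\partial_x\cB,\qquad
 \cB=(c-\kappa-\Sigma A^{-1})\Bigl(1-\frac{\theta\phi}{c-\kappa}\Bigr)+\mathcal{K},
\end{equation}
where $\mathcal K$ has order $-1$ and is compact on every $H^j$. Both factors are invertible, so $\cB$ is Fredholm of index zero on $H^j$. Since $\cL-(c-\kappa-\theta\phi)\partial_x$ is bounded, $\cL$ generates a group on every $H^j$.

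We identify $J'(\phi)$ with its $L^2$ gradient. Translation invariance and conservation of $J$ give $\cL\phi'=0$, $\scp{J'(\phi)}{\phi'}=0$, and $\scp{J'(\phi)}{\cL v}=0$ for all smooth $v$. For an integer $s\ge0$, set
\[
 X=\{v\in H^s:\scp{J'(\phi)}{v}=0\},\qquad [v]=\inf_{\lambda\in\R}\|v-\lambda\phi'\|_s .
\]

\begin{definition}\label{def:stable}
The wave $\phi$ is \emph{linearly stable in $H^s$} if
\begin{itemize}
\item[(S1)] every $v\in X$ with $\cL v\in\spn\phi'$ belongs to $\spn\phi'$, and
\item[(S2)] $[e^{t\cL}v]\le C[v]$ for all $v\in X$ and $t\ge0$.
\end{itemize}
\end{definition}

This is a property of the differential equation alone.

\subsection{Some properties of the difference operators}

An \emph{expression} is a map built from $w$ in finitely many steps using linear combinations, products, $D_1$, $D_2$, $(\I-D_2)^{-1}$, and $(4\I-D_2)^{-1}$. Its coefficients may be polynomials in bounded parameters. A \emph{functional} is a sum of inner products of expressions.

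\begin{lemma}\label{lem:consistency}
For each expression $F_h$ there is an $m$ with the following property for all $j\ge0$. On bounded subsets of $H^{j+m}$, the map $F_h$ and its first two derivatives are bounded into $H^j$ uniformly in $h$, and $F_h-F$ and its first derivative are $\O(h^q)$. The same holds with the weight $1+x^2$ in all norms. On grid functions, the grid version of $F_h$ is $PF_h$, and the two versions of a functional differ by $\O(h^{2q})$.
\end{lemma}
\begin{proof}
By Taylor's formula, $D_i$ is bounded and $D_i-\partial_x^i=\O(h^q)$, with a fixed loss of derivatives. By \eqref{eq:symbols}, the symbols of the two inverses are bounded together with two derivatives, so the inverses are bounded with and without the weight. Their consistency follows from $A_h^{-1}-A^{-1}=A_h^{-1}(A-A_h)A^{-1}$ and its analogues. Products are handled by the algebra property of $H^j$, $j\ge1$. The last assertions follow because sampling commutes with shifts and products, and from \eqref{eq:alias}.
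\end{proof}

From now on, $m$ is a loss of derivatives that is large enough for the finitely many expressions used in Section~\ref{sec:relax}. It depends only on the model and the numerical method.

\begin{lemma}\label{lem:leibniz}
Let $S\ge5$, $z=\nabla^{S-r}A_hw$, and $K=\Sigma D_1A_h^{-1}$. On the grid,
\[
 \nabla^{S-r}A_hf_h(w)=-(\kappa+\theta w)D_1z-Kz+G(w).
\]
Here $G(w)$ is a combination, with bounded coefficients, of a fixed finite set of products
\begin{equation}\label{eq:products}
 (\tau^a\nabla^iw)(\tau^b\nabla^lw),\qquad i\le l\le S,\quad i+l\le S+1,
\end{equation}
taken componentwise for BBM-BBM.
\end{lemma}
\begin{proof}
Each $D_i$ is a finite combination of the operators $\tau^a\nabla^i$, and $\nabla(gy)=g\nabla y+(\nabla g)\tau y$. Thus $\nabla^{S-r}Q_h(w)$ is a combination of products with $i\le l$ and $i+l\le S+1$. Only those with $(i,l)=(0,S+1)$ are not of the form \eqref{eq:products}. In these, $\tau^aw$ may be replaced by $w$ modulo \eqref{eq:products}, because $\tau^aw-w$ is $h$ times a sum of shifts of $\pm\nabla w$, and $h\nabla^{S+1}=(\tau-\I)\nabla^S$.

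Modulo \eqref{eq:products}, we may therefore put all differences on one factor and discard terms of lower total order. For BBM and BBM-BBM nothing remains. The term $b_h(w)$ acts as $wD_1w$, which gives $-wD_1z$ for FW and DP. For CH we obtain $w\nabla^{S-2}D_1D_2w$, which equals $-wD_1z$ modulo \eqref{eq:products}. For HH the first term of $Q_h$ gives $-wD_1z$ and the second gives nothing.
\end{proof}

\section{Relaxation methods in time}
\label{sec:relax}

Fix an explicit Runge-Kutta method of order $p\ge2$, with stages and update
\[
 y_i=w+\dt\sum_{j<i}a_{ij}f_h(y_j),\qquad d_h(w)=\sum_ib_if_h(y_i),\qquad
 \Psi_h(w,\gamma)=w+\gamma\dt\,d_h(w).
\]
The relaxation method \cite{Ket,RLK} advances grid functions by
\begin{equation}\label{eq:scheme}
 w^{n+1}=P\Psi_h(w^n,\gamma^n),\qquad t_{n+1}=t_n+\gamma^n\dt,\qquad J_h(w^{n+1})=J_h(w^n),
\end{equation}
with $t_0=0$. The last equation, in the grid version, determines $\gamma^n\in[\frac12,\frac32]$. We assume that the stability function satisfies
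\begin{equation}\label{eq:R}
 |R(iy)|^2\le1-\alpha y^{2\ell}\quad\text{for small real }y,\qquad \ell=\lfloor p/2\rfloor+1,\quad\alpha>0 .
\end{equation}
This holds for all three-stage methods of order three and all four-stage methods of order four, including the classical one. For these, $|R(iy)|^2$ equals $1-\frac{y^4}{12}+\frac{y^6}{36}$ and $1-\frac{y^6}{72}+\frac{y^8}{576}$, respectively.

Let $\epsilon=\dt^p+h^q\le\eta$, with $\eta$ small. We say that $w$ is \emph{$\eta$-close at $x_0$} if $\|w(\cdot+x_0)-\phi\|_{s+m}\le\eta$.

\begin{lemma}\label{lem:gamma}
The line version of the relaxation equation at $\phi$ has a unique root $\gamma_*\in[\frac12,\frac32]$. The grid version at an $\eta$-close grid function has a unique root $\gamma$ in that interval. They satisfy
\[
 |\gamma-\gamma_*|\lesssim\dt^{p-1}\eta,\qquad
 |\gamma-1|+|\gamma_*-1|\lesssim
 \begin{cases}\dt^{p-1},&p\text{ odd},\\ \dt^{p-1}(\dt+\eta),&p\text{ even}.\end{cases}
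\]
\end{lemma}
\begin{proof}
The difference $J_h(\Psi_h(w,1))-J_h(w)$ is a polynomial in $\dt$. By the order conditions and \eqref{eq:cons}, it equals $\dt^{p+1}\Gamma_h(w,\dt)$ for a functional $\Gamma_h$. Since $J_h$ is at most cubic, the relaxation equation divided by $\gamma\dt^2$ is
\[
 \dt^{p-1}\Gamma_h+(\gamma-1)\beta_h=0,\qquad
 \beta_h=\tfrac12J_h''(w)[d_h,d_h]+\tfrac16(\gamma+1)\dt\,J_h'''[d_h,d_h,d_h].
\]
By Lemma~\ref{lem:consistency}, in both versions $\Gamma_h$ and $\beta_h$ differ by $\O(\eta)$ from their translation invariant counterparts $\Gamma,\beta$ at $\phi$. Moreover, $\beta=\frac12c^2J''(\phi)[\phi',\phi']+\O(\dt)$ stays away from zero, and $\partial_\gamma\beta_h=\O(\dt)$. So the left-hand side is monotone in $\gamma$ with derivative bounded away from zero. This gives existence, uniqueness, the first estimate, and the bound $\dt^{p-1}$.

The reflection $x\mapsto-x$ preserves $J$ and $\phi$ and reverses the sign of $f$. Thus $\dt^{p+1}\Gamma(\phi,\dt)$ is even in $\dt$. For even $p$ this gives $\Gamma(\phi,\dt)=\O(\dt)$.
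\end{proof}

Put $t_*=\gamma_*\dt$ and define the local error $e$ of the line version by
\begin{equation}\label{eq:e}
 \Psi_h(\phi,\gamma_*)(\cdot+ct_*)=\phi+t_*e .
\end{equation}

\begin{lemma}\label{lem:step}
For all $j$,
\begin{equation}\label{eq:eprops}
 \|(1+x^2)e\|_j\le C_j\epsilon,\qquad\int e=0,\qquad\scp{J'(\phi)}{e}=\O(\epsilon^2).
\end{equation}
If $w^n$ is $\eta$-close at $x_n$, $v=w^n(\cdot+x_n)-\phi$, and $t=\gamma^n\dt$, then
\begin{equation}\label{eq:step}
 w^{n+1}(\cdot+x_n+ct)=\phi+e^{t\cL}v+te+\O(\dt\,\eta^2)\quad\text{in }H^{s+1}.
\end{equation}
\end{lemma}
\begin{proof}
Let $F_0(w)=w$ and $F_{j+1}=F_j'f$, and let $\mathcal{T}_t=\sum_{j\le p}t^jF_j/j!$ be the Taylor polynomial of the exact flow. For $|\gamma-1|\lesssim\dt^{p-1}$, the order conditions and Lemma~\ref{lem:consistency} give
\begin{equation}\label{eq:taylor}
 \Psi_h(w,\gamma)=\mathcal{T}_{\gamma\dt}(w)+\sum_{j=2}^p\frac{\gamma-\gamma^j}{j!}\dt^jF_j(w)+\O(\dt\,\epsilon)
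 =\mathcal{T}_{\gamma\dt}(w)+\O(\dt\,\epsilon).
\end{equation}
This also holds for the derivative in $w$ and in weighted norms. Since $F_j(\phi)=(-c\partial_x)^j\phi$, the first claim of \eqref{eq:eprops} follows. The second follows from \eqref{eq:cons}. For the third, relaxation and translation invariance give $J_h(\phi+t_*e)=J_h(\phi)$. Hence $J_h'(\phi)e=\O(\epsilon^2)$, and $J_h'(\phi)-J'(\phi)=\O(h^q)$.

By \eqref{eq:alias} and $Pw^n=w^n$, omitting $P$ in \eqref{eq:scheme} changes $w^{n+1}$ by $\O(\dt\,h^{2q})$. So we may use the line version and take $x_n=0$. By \eqref{eq:taylor},
\[
 \Psi_h(\phi+v,\gamma^n)-\Psi_h(\phi,\gamma^n)=\mathcal{T}_t'(\phi)v+\O(\dt\,\eta^2).
\]
Here $\mathcal{T}_t'(\phi)v$ is the Taylor polynomial of the solution $(e^{t\cL}v)(\cdot-ct)$ of the linearized equation, and differs from it by $\O(\dt^{p+1}\eta)$. Finally, since $d_h(\phi)=-c\phi'+\O(\dt+h^q)$, the derivative of $\Psi_h(\phi,\gamma)(\cdot+c\gamma\dt)$ in $\gamma$ is $\O(\dt(\dt+h^q))$. By Lemma~\ref{lem:gamma}, passing from $\gamma_*$ to $\gamma^n$ in \eqref{eq:e} therefore costs $\O(\dt\,\epsilon\eta)$.
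\end{proof}

\section{Error growth for stable solitary waves}
\label{sec:growth}

\begin{theorem}\label{thm:main}
Let $\phi$ be a solitary wave of one of the six models that is linearly stable in $H^s$. Assume \eqref{eq:R} and let $0<\delta<1$. There are $h_0,\nu_0,C>0$ such that the following holds for $h\le h_0$ and $\dt\le\nu_0h$. With $\epsilon=\dt^p+h^q$, the scheme \eqref{eq:scheme} started from $w^0=P\phi$ is well defined as long as $t_n\le\epsilon^{-1+\delta}$. For these $n$ there are positions $x_n$ with
\begin{equation}\label{eq:main}
 \|w^n-\phi(\cdot-x_n)\|_s\le C\epsilon,\qquad|x_n-ct_n|\le C\epsilon\,t_n .
\end{equation}
In particular, $\|w^n-\phi(\cdot-ct_n)\|_s\le C(1+t_n)(\dt^p+h^q)$.
\end{theorem}

\subsection{Correction of the profile}

\begin{lemma}\label{lem:corrector}
Let $\phi$ be linearly stable in $H^s$. Then $[e^{t\cL}v]\lesssim\|v\|_s$ for all $v\in H^s$ and $t\ge0$. Moreover, there is a $\psi$ with $\|\psi\|_j\le C_j\epsilon$ for all $j$ such that
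\begin{equation}\label{eq:corrector}
 [e^{t\cL}\psi+te-\psi]\lesssim\dt\,\eta^2\qquad\text{whenever }|t-t_*|\lesssim\dt^p\eta .
\end{equation}
\end{lemma}
\begin{proof}
For $j\ge s$, consider on $H^j\times\R^2$ the map
\[
 (v,\lambda,\mu)\mapsto\bigl(\cB v-\lambda\phi+\mu\phi',\ \scp{J'(\phi)}{v},\ \scp{\phi'}{v}\bigr).
\]
It is Fredholm of index zero by \eqref{eq:flux}. The function $\partial_xJ'(\phi)$ is orthogonal to $\phi$ and to the range of $\cB$. So its inner product with the first component is $\mu J''(\phi)[\phi',\phi']$. An element of the kernel thus has $\mu=0$, $v\in X$, and $\cL v=\lambda\phi'$. By (S1) and the last component, it vanishes. Hence the map is invertible for every $j\ge s$.

The preimage of $(0,1,0)$ yields a smooth $\chi$ with $\scp{J'(\phi)}{\chi}=1$ and $\cL\chi\in\spn\phi'$. Then $e^{t\cL}\chi-\chi\in\spn\phi'$ and $H^s=X\oplus\spn\chi$. The first claim follows from (S2).

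By \eqref{eq:eprops}, $g(x)=\int_{-\infty}^xe$ satisfies $\|g\|_j\le C_j\epsilon$. Let $(\psi_0,\lambda,\mu)$ be the preimage of $(-g,0,0)$. Then
\[
 \mu J''(\phi)[\phi',\phi']=\scp{J'(\phi)}{e}=\O(\epsilon^2),\qquad\text{so}\qquad[\cL\psi_0+e]\lesssim\epsilon^2 .
\]
Let $\pi$ be the Taylor polynomial of degree $p-1$ of $z/(e^z-1)$, and set $\psi=\pi(t_*\cL)\psi_0$. Taylor's formula gives $(e^{t_*\cL}-\I)\psi=t_*\cL\psi_0+\O(\dt^{p+1}\epsilon)$. This proves \eqref{eq:corrector} for $t=t_*$. The derivative of $e^{t\cL}\psi+te$ in $t$ is $\O(\epsilon)$, which gives the general case.
\end{proof}

\subsection{Growth of high Sobolev norms}

In this subsection, products and norms are taken on the grid. Given $S\ge5$, $M>0$, and positions $x_n$, define
\[
 \omega_n(x)=\exp\bigl(M\arctan(x-x_n)\bigr),\qquad E_n=\|\omega_n\nabla^{S-r}A_hw^n\|^2 .
\]
For fixed $M$, \eqref{eq:symbols} gives $\|w^n\|_S^2\asymp E_n+\|w^n\|^2$.

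\begin{lemma}\label{lem:high}
For every $S\ge5$ there are $M$ and $C_S$ such that the following holds if $h$, $\nu=\dt/h$, and $\eta$ are small enough. If $w^n$ is $\eta$-close at $x_n$ and $x_{n+1}-x_n=\dt\,(c+\O(\dt+\eta))$, then
\[
 E_{n+1}\le(1+C_S\dt\,\eta)E_n+C_S\dt .
\]
\end{lemma}
\begin{proof}
Constants $C$ may depend on $S$ but not on $M$. Constants $C_M$ may depend on both. We fix $M$ before $h$, so we may assume $C_Mh\le1$ where needed. Note that $\dt\le\nu$.

Write $\omega=\omega_n$ and $\rho=(1+(x-x_n)^2)^{-1/2}$, so that $\omega'=M\rho^2\omega$. Derivatives of $\omega$ are bounded by $C_M\rho^2$, and derivatives of $\rho\omega$ by $C_M\rho$. We write $\cE(a,b)$ for any sum $g_1+g_2$ with $\|\rho^{-1}g_1\|\le a$ and $\|g_2\|\le b$. Since $\rho\le1$, a summand of $a$ may be moved to $b$.

\emph{Step 1: the stages.} Let $y_j$ be the stages starting from $w^n$, and let $\Phi_j$ be the sampled stages starting from $\phi(\cdot-x_n)$. With $v_j=y_j-\Phi_j$, Lemma~\ref{lem:consistency} gives
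\begin{equation}\label{eq:stages}
 |\nabla^i\Phi_j|\le C\rho^2\quad(i\le S),\qquad\|v_j\|_2\le C\eta,\qquad|y_j-w^n|\le C\dt\,(\rho^2+\eta).
\end{equation}
Set $z_j=\nabla^{S-r}A_hy_j$ and $Z_j=\omega z_j$. Apply $\|\nabla^rg\|\le C\|A_hg\|$ to $g=\rho\omega\nabla^{S-r}y_j$ and commute the weight with the differences. This gives
\[
 \|\rho\omega\nabla^Sy_j\|\le C\|\rho Z_j\|+C_M\sum_{i<S}\|\rho\nabla^iy_j\|.
\]
Interpolation applied to $\rho y_j$ bounds the sum by $\varsigma\|\rho\nabla^Sy_j\|+C_\varsigma$ for any $\varsigma>0$, since $\|y_j\|\le C$. Hence, for any prescribed $C_M$, there is a $C_M'$ with
\begin{equation}\label{eq:elliptic}
 \|\rho\omega\nabla^Sy_j\|+C_M\sum_{i<S}\|\rho\nabla^iy_j\|\le C\|\rho Z_j\|+C_M' .
\end{equation}

\emph{Step 2: one stage.} Put $U=\kappa+\theta w^n$ and $U_0=\kappa+\theta\phi(\cdot-x_n)$. The operator
\[
 B=-\tfrac12(UD_1+D_1U)-K
\]
is skew-symmetric. The symbol of $K$ is bounded together with its derivative. So $K$ is bounded, and $\dt B$ has norm at most $C\nu$, with each of the weights $1,\rho,\rho^{-1}$. By Lemma~\ref{lem:leibniz}, $\omega\nabla^{S-r}A_hf_h(y_j)=BZ_j+N_j$ with
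\[
 N_j=U[D_1,\omega]z_j+\tfrac12[D_1,U]Z_j-\theta(y_j-w^n)\omega D_1z_j+[K,\omega]z_j+\omega G(y_j).
\]
We claim that
\begin{equation}\label{eq:N}
 N_j=MU_0\rho^2TZ_j+\cE\bigl(C\|\rho Z_j\|+C_M,\ C_M\eta(1+\|Z_j\|)\bigr).
\end{equation}
The first term of $N_j$ produces the main term, because $|U-U_0|\le C\eta$ and
\[
 [D_1,\omega]z_j=\sum_ld_l\frac{\tau^l\omega-\omega}{h\,\tau^l\omega}\,\tau^lZ_j
 =\sum_lld_l\bigl(M\rho^2+\O(C_Mh\rho^2)\bigr)\tau^lZ_j .
\]
By \eqref{eq:stages} and $\nu\le1$, the second and third terms are bounded pointwise by $C(\rho^2+\eta)\sum_l|\tau^lZ_j|$, where $l$ runs over the stencil.

For the fourth term, put $g=\nabla^{S-r}y_j$. Then
\[
 [K,\omega]z_j=\Sigma[D_1,\omega]g-K[A_h,\omega]g .
\]
Both commutators on the right involve fewer than $r$ differences of $g$, with coefficients bounded by $C_M\rho^2$. So \eqref{eq:elliptic} applies.

In the fifth term, omitting shifts, split each product \eqref{eq:products} as
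\[
 \nabla^i\Phi_j\,\nabla^ly_j+\nabla^iv_j\,\nabla^l\Phi_j+\nabla^iv_j\,\nabla^lv_j .
\]
The first two parts are covered by \eqref{eq:stages} and \eqref{eq:elliptic}, since $i<S$. For the last, $i+1+l\le S+2$, so interpolation gives
\[
 \|\nabla^iv_j\,\nabla^lv_j\|\le C\|v_j\|_{i+1}\|v_j\|_l\le C\|v_j\|_2\|v_j\|_S\le C_M\eta(1+\|Z_j\|).
\]
This proves \eqref{eq:N}.

\emph{Step 3: one step with the weight fixed.} Let $Z=Z_1$, $Z^+=\omega\nabla^{S-r}A_hw^{n+1}$, $\Lambda=\|\rho Z\|$, and $Y=1+\|Z\|$. We have $Z_i=Z+\dt\sum_{j<i}a_{ij}(BZ_j+N_j)$. By induction over the stages, $\|Z_j\|\le C_MY$ and
\begin{equation}\label{eq:near}
 \|\rho(Z_j-Z)\|+\|\rho(Z^+-Z)\|\le C_M(\nu\Lambda+\dt+\dt\,\eta Y).
\end{equation}
Put $\gamma=\gamma^n$ and $R_\gamma=1+\gamma(R-1)$. Eliminating the stages gives
\[
 Z^+=R_\gamma(\dt B)Z+\dt N,\qquad N=\gamma\sum_j\pi_j(\dt B)N_j,
\]
with polynomials $\pi_j$ such that $\sum_j\pi_j(0)=\sum_jb_j=1$. By \eqref{eq:N}, \eqref{eq:near}, and $\gamma=1+\O(\dt)$,
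\[
 N=MU_0\rho^2TZ+\cE\bigl((C+C_M\nu)\Lambda+C_M,\ C_M\eta Y\bigr).
\]

Relaxation can amplify the first term of $Z^+$, but only slightly. For $|y|\le C\nu$, \eqref{eq:R} gives
\begin{align*}
 |R_\gamma(iy)|^2&=1+\gamma(|R(iy)|^2-1)+\gamma(\gamma-1)|R(iy)-1|^2\\
 &\le1-\tfrac{\alpha}{2}y^{2\ell}+C|\gamma-1|y^2\le1+C|\gamma-1|^{\ell/(\ell-1)} .
\end{align*}
The exponent is $\frac{p+1}{p-1}$ for odd $p$ and $\frac{p+2}{p}$ for even $p$. In both cases, Lemma~\ref{lem:gamma} and $\dt^p\le\eta$ bound the last term by $C\dt\,\eta$. Since $B$ is skew-symmetric, $\|R_\gamma(\dt B)\|^2\le1+C\dt\,\eta$.

To estimate the main term of $N$, put $g=U_0\rho^2\ge0$. We have $(\sqrt g-\tau^l\sqrt g)^2\le|g-\tau^lg|\le Ch\rho^2$. Since $T$ is symmetric and $T\le\I$,
\[
 \scp{Z}{gTZ}\le\scp{\sqrt gZ}{T\sqrt gZ}+Ch\Lambda^2\le(U_{\max}+Ch)\Lambda^2 .
\]
Using also $\|\rho(R_\gamma(\dt B)Z-Z)\|\le C\nu\Lambda$, we obtain
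\[
 \|Z^+\|^2\le\|Z\|^2+2\dt\bigl(MU_{\max}+C+C_M(\nu+h)\bigr)\Lambda^2+C_M\dt\,(1+\Lambda+\eta Y^2).
\]

\emph{Step 4: moving the weight.} The assumption on $x_{n+1}$ gives
\[
 \omega_{n+1}^2\le\omega^2\Bigl(1-2\dt\bigl(Mc-C_M(\dt+\eta)\bigr)\rho^2\Bigr).
\]
By \eqref{eq:near}, $\|\rho Z^+\|^2\ge\Lambda^2-C_M(\nu\Lambda^2+\Lambda+\eta Y^2)$. Therefore
\[
 E_{n+1}\le E_n-2\dt\bigl(M(c-U_{\max})-C-C_M(\nu+h+\eta)\bigr)\Lambda^2+C_M\dt\,(1+\Lambda+\eta Y^2).
\]
Choose $M$ with $M(c-U_{\max})\ge C+2$, and then require $C_M(\nu+h+\eta)\le1$. The negative term absorbs $C_M\dt\,\Lambda$ up to a constant times $\dt$. Since $Y^2\le2+2E_n$, the lemma follows.
\end{proof}

\subsection{Proof of the error estimate}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Set $\eta=\epsilon^{1-\delta/4}$. Choose $S\ge5$, $S>s+m$, so large that $\vartheta=m/(S-s)<\delta/6$. We construct $x_n$ inductively such that $v^n=w^n(\cdot+x_n)-\phi$ satisfies
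\begin{equation}\label{eq:boot}
 \scp{v^n}{\phi'}=0,\qquad\|v^n\|_{s+m}\le\eta .
\end{equation}
For $n=0$, take $x_0=0$. Then $v^0$ is even and of size $\O(h^{2q})$.

Assume \eqref{eq:boot} up to the index $n$, with $t_n\le\epsilon^{-1+\delta}$. By Lemma~\ref{lem:gamma} the next step is well defined. Let $t=\gamma^n\dt$ and $\tilde v=w^{n+1}(\cdot+x_n+ct)-\phi$. By \eqref{eq:step} and $\eta^2\le\epsilon$,
\[
 \|\tilde v\|_{s+1}\lesssim\eta,\qquad|\scp{\tilde v}{\phi'}|\lesssim\dt\,(\|v^n\|+\epsilon).
\]
The function $\lambda\mapsto\scp{(\phi+\tilde v)(\cdot+\lambda)-\phi}{\phi'}$ has derivative $\|\phi'\|^2+\O(\eta+|\lambda|)$. So it has a zero $\lambda_n$ with
\begin{equation}\label{eq:lambda}
 |\lambda_n|\lesssim\dt\,(\|v^n\|+\epsilon)\lesssim\dt\,\eta .
\end{equation}
Set $x_{n+1}=x_n+ct+\lambda_n$. Then $v^{n+1}$ is orthogonal to $\phi'$, and $v^{n+1}=\tilde v+\lambda_n\phi'+\O(\dt\,\eta^2)$ in $H^s$. Combining \eqref{eq:step} and \eqref{eq:corrector} gives
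\[
 v^{n+1}-\psi\in e^{t\cL}(v^n-\psi)+\O(\dt\,\eta^2)+\spn\phi' .
\]
The same relation holds for the earlier steps. We sum these relations using $e^{t\cL}\phi'=\phi'$ and the first claim of Lemma~\ref{lem:corrector}. By orthogonality,
\begin{equation}\label{eq:low}
 \|v^{n+1}\|_s\lesssim[v^{n+1}]\lesssim\epsilon+t_{n+1}\eta^2\lesssim\epsilon .
\end{equation}

By \eqref{eq:lambda}, Lemma~\ref{lem:high} applies to all steps so far. Since $\eta t_{n+1}\lesssim1$, it gives $E_{n+1}\lesssim1+t_{n+1}$, and thus $\|v^{n+1}\|_S\lesssim\epsilon^{-1/2}$. Interpolation with \eqref{eq:low} yields
\[
 \|v^{n+1}\|_{s+m}\lesssim\epsilon^{1-\vartheta}\epsilon^{-\vartheta/2}=\epsilon^{1-3\vartheta/2}.
\]
As $3\vartheta/2<\delta/4$, this is at most $\eta$ for small $\epsilon$, uniformly in $n$. The induction is complete.

The first bound in \eqref{eq:main} is \eqref{eq:low}. Inserting it in \eqref{eq:lambda} gives $|\lambda_n|\lesssim\dt\,\epsilon$, and $x_n-ct_n=\sum_{k<n}\lambda_k$ gives the second.
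\end{proof}

\section{Solitary waves of specific wave equations}
\label{sec:specific}

It remains to exhibit linearly stable waves. For five of the models we use the following criterion.

\begin{lemma}\label{lem:coercive}
Suppose that $\cL=\cJ L$, where $\cJ$ is skew-symmetric and injective, $L$ is symmetric, and $\cJ J'(\phi)$ is a nonzero multiple of $\phi'$. If $\scp{Lv}{v}\asymp[v]^2$ on $X$, then $\phi$ is linearly stable in $H^s$.
\end{lemma}
\begin{proof}
The group preserves $X$ and $\scp{Lv}{v}$, which gives (S2). If $v\in X$ and $\cL v\in\spn\phi'$, then $Lv\in\spn J'(\phi)$. Thus $\scp{Lv}{v}=0$, which gives (S1).
\end{proof}

For BBM, FW, CH, and DP, we have $J(w)=\frac12\scp{w}{\mathcal Gw}$ with a Fourier multiplier $\mathcal G$, and $f=-\cJ H'$ with $\cJ=\partial_x\mathcal G^{-1}$ and a cubic Hamiltonian $H$. Then $L=c\,\mathcal G-H''(\phi)$ and $L\partial_c\phi=-J'(\phi)$. We use the following result \cite[Theorem~3.3]{GSS}. Suppose that $L$ has exactly one negative eigenvalue, which is simple, that its kernel is $\spn\phi'$, and that the rest of its spectrum is positive and bounded away from zero. If $\frac{d}{dc}J(\phi)>0$, then $L$ is coercive in its form norm on $\{J'(\phi),\phi'\}^\perp$.

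For these four equations the required facts are known \cite{Wei,DLL,CS,LLW}. We include the short computations in our normalization.

\subsection{Benjamin-Bona-Mahony equation}

\begin{theorem}
For all $c>1$, the wave $\phi=3(c-1)\sech^2(\frac12\sqrt{1-1/c}\,x)$ is linearly stable in $H^1$.
\end{theorem}
\begin{proof}
Here $L=-c\partial_x^2+c-1-\phi$. Its kernel element $\phi'$ has one zero, so Sturm-Liouville theory gives the spectral conditions. Moreover,
\[
 J(\phi)=12(c-1)^{3/2}c^{1/2}+\tfrac{12}{5}(c-1)^{5/2}c^{-1/2}
\]
has positive derivative.
\end{proof}

\subsection{Fornberg-Whitham equation}
\label{sec:fw}

Put $b=\frac43-c$. The profile equation $c\phi-\frac12\phi^2=A^{-1}\phi$ has the first integral
\[
 4(c-\phi)^2\phi'^2=\phi^2\bigl((2c-\tfrac43-\phi)^2-\tfrac43b\bigr).
\]
It gives a smooth wave with $0<\phi<c$ for each $1<c<\frac43$.

\begin{theorem}
For $1<c\le1.33$, this wave is linearly stable in $L^2$.
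\end{theorem}
\begin{proof}
The operator $L=c-\phi-A^{-1}$ has positive essential spectrum. With $W=(c-\phi)^{-1/2}A^{-1/2}$, it is congruent to $\I-WW^*$. The operator $\I-W^*W$ is congruent to $A-(c-\phi)^{-1}$. So $L$ has the same numbers of negative and zero eigenvalues as this Schr\"odinger operator, whose kernel element $(c-\phi)\phi'$ has one zero. This gives the spectral conditions for all $1<c<\frac43$.

Let $g=2\sqrt{c(c-1)}$ and $l=\operatorname{arsinh}\sqrt{3c(c-1)/b}$. Their derivatives are $(4c-2)/g$ and $(2-c)/(bg)$. Integrating $j(c):=J(\phi)=\int_0^{\max\phi}\phi^2|\phi'|^{-1}d\phi$ gives
\begin{equation}\label{eq:j}
 j=4(c-1)(g+bl),\qquad j'=7g+4(\tfrac73-2c)l .
\end{equation}
Clearly $j'>0$ for $c\le\frac76$. For $\frac76\le c\le1.33$, we have $7g>6$, $l<3.7$, and $4(2c-\frac73)<\frac43$. Hence $j'>0$ there as well.
\end{proof}

\subsection{Camassa-Holm equation}

The first integral $(c-\kappa-\phi)\phi'^2=\phi^2(c-3\kappa-\phi)$ gives a smooth wave of height $b=c-3\kappa$ for each $c>3\kappa$.

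\begin{theorem}
For all $c>3\kappa$, this wave is linearly stable in $H^1$.
\end{theorem}
\begin{proof}
Sturm-Liouville theory applies to $L=-\partial_x(c-\kappa-\phi)\partial_x+b-3\phi+\phi''$. The substitution $\phi=by$ gives
\[
 J(\phi)=\int_0^1y\,b^2(\mu^{1/2}+\mu^{-1/2})\,dy,\qquad\mu=\frac{b(1-y)}{b(1-y)+2\kappa}.
\]
Both $b^2\mu^{1/2}$ and $b^2\mu^{-1/2}$ have positive derivative in $b$.
\end{proof}

\subsection{Degasperis-Procesi equation}

The profile equation is $(c-\kappa)\phi-\frac12\phi^2=3c(4-\partial_x^2)^{-1}\phi$. For $c>4\kappa$ it is solved by $\phi(x)=\frac{3c}{4}\tilde\phi(2x)$, where $\tilde\phi$ is the FW wave of speed $\tilde c=\frac{4(c-\kappa)}{3c}\in(1,\frac43)$.

\begin{theorem}
For all $c>4\kappa$, this wave is linearly stable in $L^2$.
\end{theorem}
\begin{proof}
The operator $L=c-\kappa-\phi-3c(4-\partial_x^2)^{-1}$ is a rescaling of the FW operator, so the spectral conditions hold. Let $b,g,l,j$ be as in Section~\ref{sec:fw} at the speed $\tilde c$, and let $k=\int\tilde\phi^3$. The FW profile equation shows that the action $\tilde cj-H(\tilde\phi)$ equals $k/12$. Its derivative in $\tilde c$ is $j$, so $k'=12j$. Using the profile equation again, and $3c/4=\kappa/b$, we find
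\[
 J(\phi)=\frac{3\kappa^2}{8}\,\frac{bj+k/4}{b^2},\qquad
 \frac{d}{d\tilde c}J(\phi)=\frac{3\kappa^2}{8}\,\frac{k/2+b(4j+bj')}{b^3}.
\]
By \eqref{eq:j}, $4j+bj'=(16(\tilde c-1)+7b)g+4b(2\tilde c-\frac53)l>0$. Finally, $d\tilde c/dc>0$.
\end{proof}

\begin{remark}
For these four equations, $H'(\phi)=cJ'(\phi)$. Conservation of $J_h$ and \eqref{eq:boot} give $\scp{J'(\phi)}{v^n}=\O(\eta^2)$. Hence $H(w^n)-H(w^0)=\O(\epsilon^{2-\delta/2})$ in Theorem~\ref{thm:main}, although the scheme does not conserve $H$. This agrees with the bounded deviation of the cubic BBM invariant observed in \cite{RMK}.
\end{remark}

\subsection{Waves of small amplitude}

For the last two models we perturb from the KdV soliton, following Friesecke and Pego \cite{FP}. Let $\sigma>0$ be small and $L_0=-\partial_x^2+1-3\sech^2(x/2)$.

For HH, put $c=3\kappa+\frac52\kappa\sigma^2$, $\beta=c-\kappa$, and $n=A\phi$. The profile equation integrates to $(4\kappa+n)(\beta-\phi)^2=4\kappa\beta^2$. For BBM-BBM, put $c=1+\sigma^2$ and $n=\phi$. Both profile equations take the form $\cM n=\cN(n)$, where
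\begin{align*}
 \text{HH:}&\quad\cM=\frac{\beta}{8\kappa}-A^{-1},&
 \cN(n)&=\beta\Bigl(\bigl(1+\tfrac{n}{4\kappa}\bigr)^{-1/2}-1+\tfrac{n}{8\kappa}\Bigr),\\
 \text{BBM-BBM:}&\quad\cM=cA-\Sigma,&\cN(\zeta,u)&=(\zeta u,\tfrac12u^2).
\end{align*}

\begin{lemma}\label{lem:small}
For small $\sigma$, both models have solitary waves such that $\sigma^{-2}n(\cdot/\sigma)\to\Phi$ in $H^1$ as $\sigma\to0$. Here $\Phi=10\kappa\sech^2(x/2)$ for HH and $\Phi=2\sech^2(x/2)\,(1,1)$ for BBM-BBM. The BBM-BBM wave and its derivatives decay at every exponential rate below $\sqrt{1-1/c}$.
\end{lemma}
\begin{proof}
Let $\Pi$ be the orthogonal projection onto $(1,1)$. Uniformly in $\xi\in\R$, the symbol $\sigma^2\cM(\sigma\xi)^{-1}$ converges to $\frac{16}{5}(1+\xi^2)^{-1}$ for HH and to $(1+\xi^2)^{-1}\Pi$ for BBM-BBM. So the rescaled equation $n=\cM^{-1}\cN(n)$ and its derivative in $n$ extend continuously to $\sigma=0$ in $H^1$. The limit equation is solved by $\Phi$. Its linearization is the identity plus a compact operator, and its kernel corresponds to that of $L_0$, which is odd. The implicit function theorem on even functions gives the waves.

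The profiles solve ordinary differential equations with a hyperbolic equilibrium at zero, so they are smooth and decay exponentially. For BBM-BBM the exponents are $\pm\sqrt{1\pm1/c}$. The remaining conditions of Definition~\ref{def:wave} hold for small $\sigma$.
\end{proof}

\subsection{Holm-Hone equation}

\begin{theorem}
For small $\sigma$, the HH wave of Lemma~\ref{lem:small} is linearly stable in $H^4$.
\end{theorem}
\begin{proof}
We work with the momentum, as is done for the $b$-family in \cite{LP}. The function $\mu=4\kappa+n$ satisfies $\mu'=2\mu\phi'/(\beta-\phi)$. Using this, the linearized equation for $g=Av$ becomes $\partial_tg=\tilde\cJ\tilde Lg$, with
\[
 \tilde\cJ=2\sqrt\mu\,\partial_x\sqrt\mu,\qquad\tilde L=\frac{\beta-\phi}{2\mu}-A^{-1}=\cM-\cN'(n).
\]
The same identity gives $\tilde LA\phi'=0$ and $\tilde\cJ\phi=\beta A\phi'$. So Lemma~\ref{lem:coercive} applies with $\cJ=A^{-1}\tilde\cJ A^{-1}$ and $L=A\tilde LA$, provided that $\tilde L$ is coercive in $L^2$ on $\{\phi,\phi'\}^\perp$.

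Substitute $y=\cM^{1/2}g$ and rescale $x$ by $\sigma$. By Lemma~\ref{lem:small} and its proof, $\cM^{-1/2}\tilde L\cM^{-1/2}$ converges in operator norm to $(1-\partial_x^2)^{-1/2}L_0(1-\partial_x^2)^{-1/2}$. After normalization, the constraint vectors $\cM^{-1/2}\phi$ and $\cM^{-1/2}\phi'$ converge in $L^2$ to multiples of $(1-\partial_x^2)^{-1/2}\Phi$ and $(1-\partial_x^2)^{-1/2}\Phi'$. The KdV operator $L_0$ is coercive in $H^1$ on $\{\Phi,\Phi'\}^\perp$ \cite{Wei}, and coercivity persists under such perturbations. For fixed $\sigma$, $\cM$ is bounded and invertible on $L^2$, which completes the proof.
\end{proof}

\subsection{BBM-BBM system}

Here the second variation is indefinite on a subspace of infinite dimension, so Lemma~\ref{lem:coercive} cannot be used. We adapt the weighted method of \cite{PW,MPQ} and the splitting of Mizumachi \cite{Miz}. We need the following result of Pego and Weinstein \cite{PW}. In $L^2_a=L^2(e^{2ax}dx)$ with $0<a<1/\sqrt3$, the spectrum of $\partial_xL_0$ in some half-plane $\Re\lambda\ge-b$, $b>0$, consists only of the eigenvalue zero, with algebraic multiplicity two.

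\begin{theorem}
For small $\sigma$, the BBM-BBM wave of Lemma~\ref{lem:small} is linearly stable in $L^2$.
\end{theorem}
\begin{proof}
Write $\cL=\cL_0-K_0V$, with $K_0=\partial_xA^{-1}$, $\cL_0=c\partial_x-K_0\Sigma$, and $V=\cN'(\phi)$. Let $a=\sigma/3$. By Lemma~\ref{lem:small}, $|V|+|\phi|+|\phi'|\lesssim e^{-2a|x|}$.

\emph{Step 1: decay in $L^2_a$.} With $z=ik-a$, the symbol of $\cL_0$ in $L^2_a$ has the eigenvalues $\lambda_\pm=cz\mp z/(1-z^2)$. We have
\[
 \Re\lambda_\pm=-a\Bigl(c\mp\frac{1-a^2-k^2}{|1-z^2|^2}\Bigr),\qquad|1-z^2|\ge1-a^2+k^2 .
\]
For small $\sigma$ this gives
\[
 -\Re\lambda_+\ge\frac{\sigma}{6}\,\frac{\sigma^2+k^2}{1+k^2},\qquad-\Re\lambda_-\ge\frac\sigma4 .
\]
Take $b\le\frac1{12}$. In $\Re\lambda\ge-b\sigma^3$, the eigenvalues of $\cL$ are, with multiplicity, the characteristic values of $\I+(\lambda-\cL_0)^{-1}K_0V$.

Rescale by $k=\sigma\xi$ and $\lambda=\sigma^3\tilde\lambda$, so that the weight becomes $e^{x/3}$. Consider the multipliers $\sigma^2z/((1-z^2)(\lambda-\lambda_\pm))$. The one with $\lambda_-$ is $\O(\sigma)$. The one with $\lambda_+$ is $\O((1+|\xi|)^{-1})$. For bounded $\xi$, it converges to $\tilde z/(\tilde\lambda-\tilde z+\tilde z^3)$, where $\tilde z=i\xi-\frac13$. All of this is uniform in $\Re\tilde\lambda\ge-b$. Hence the operator family converges in norm, uniformly in $\tilde\lambda$, to
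\[
 \I+(\tilde\lambda-\partial_x+\partial_x^3)^{-1}\partial_x\,\Pi\,\cN'(\Phi).
\]
The limit tends to $\I$ as $|\tilde\lambda|\to\infty$. It is triangular with respect to $\Pi$, and $\Pi\cN'(\Phi)\Pi=3\sech^2(x/2)\Pi$. So its characteristic values are the eigenvalues of $\partial_xL_0$. By Rouch\'e's theorem for operator functions \cite{GS}, the eigenvalues of $\cL$ in $\Re\lambda>-b\sigma^3$ have total multiplicity two.

The operator $K_0V$ is compact on $L^2_a$, so $e^{t\cL}$ has the same essential growth bound as $e^{t\cL_0}$ \cite[Section~IV.2]{EN}. This bound is at most $-\sigma^3/6$. Thus $e^{t\cL}$ decays exponentially on a closed invariant subspace $\mathcal Y\subset L^2_a$ of codimension two. The invariant functional $J'(\phi)$ vanishes on $\mathcal Y$, and the fixed vector $\phi'$ is not in $\mathcal Y$. Therefore
\begin{equation}\label{eq:split}
 \{v\in L^2_a:\scp{J'(\phi)}{v}=0\}=\mathcal Y\oplus\spn\phi' .
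\end{equation}

If $v\in X$ and $\cL v=\lambda\phi'$, then $cv''=(c-\Sigma-V)v-\lambda A\phi$. This equation is asymptotically hyperbolic with the exponents of Lemma~\ref{lem:small}, so $v\in L^2_a$. The component of $v$ in $\mathcal Y$ is fixed by the group, so it vanishes. This proves (S1).

\emph{Step 2: boundedness in $L^2$.} Now $\sigma$ is fixed. Let $v_0\in X$, $v=e^{t\cL}v_0$, and $v_1=e^{t\cL_0}v_0$. On $L^2$, the group $e^{t\cL_0}$ is unitary. Its symbol is $e^{it\Omega_\pm(k)}$, with $\Omega_\pm=ck\mp k/(1+k^2)$ and $\Omega_\pm'\ge c-1$. Changing variables from $k$ to $\Omega_\pm$ and using Plancherel's theorem in $t$ gives
\begin{equation}\label{eq:local}
 \int_0^\infty\|e^{-a|x|}v_1\|^2\,dt\lesssim\|v_0\|^2 .
\end{equation}
The difference $v_2=v-v_1$ vanishes initially and solves $\partial_tv_2=\cL v_2+F$, with $F=-K_0Vv_1\in L^2_a$. Put $\mu=\scp{J'(\phi)}{v_2}=-\scp{J'(\phi)}{v_1}$. Fix a test function $\chi$ with $\scp{J'(\phi)}{\chi}=1$. By \eqref{eq:split}, $v_2=y+\lambda\phi'+\mu\chi$ with $y(t)\in\mathcal Y$, and
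\[
 \partial_ty+\dot\lambda\phi'=\cL y+\bigl(F-\scp{J'(\phi)}{F}\chi+\mu\cL\chi\bigr),\qquad y(0)=0 .
\]
Both $|\mu|$ and the $L^2_a$ norm of the bracket are $\O(\|e^{-a|x|}v_1\|)$. By \eqref{eq:local} and the decay on $\mathcal Y$, the functions $\mu$, $\dot\lambda$, and $\|y\|_{L^2_a}$ are $\O(\|v_0\|)$ in $L^2(0,\infty)$. Thus $\tilde v=v-\lambda\phi'=v_1+y+\mu\chi$ also satisfies \eqref{eq:local}. Since $\cL_0$ is skew-symmetric and $K_0$ is bounded with the weight $e^{-a|x|}$,
\[
 \frac12\frac{d}{dt}\|\tilde v\|^2=\scp{K_0\tilde v}{V\tilde v}-\dot\lambda\scp{\tilde v}{\phi'}\lesssim\|e^{-a|x|}\tilde v\|^2+\dot\lambda^2 .
\]
Integration gives $[v(t)]\le\|\tilde v(t)\|\lesssim\|v_0\|$. Subtracting multiples of $\phi'$ from $v_0$ gives (S2).
\end{proof}

\section{Summary and conclusions}
\label{sec:summary}

For the finite difference relaxation schemes of \cite{RMK}, linear stability of a solitary wave implies linear growth of the fully-discrete error, and a shape error of optimal order, up to the time $\epsilon^{-1+\delta}$. Table~\ref{tab:summary} lists the waves for which this conclusion is unconditional.

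\begin{table}[htb]
\centering
\caption{Solitary waves for which the hypothesis of Theorem~\ref{thm:main} has been verified.}
\label{tab:summary}
\begin{tabular}{llc}
\toprule
Model&Speeds&Norm\\
\midrule
BBM&$c>1$&$H^1$\\
FW&$1<c\le1.33$&$L^2$\\
CH&$c>3\kappa$&$H^1$\\
DP&$c>4\kappa$&$L^2$\\
HH&$c-3\kappa>0$ small&$H^4$\\
BBM-BBM&$c-1>0$ small&$L^2$\\
\bottomrule
\end{tabular}
\end{table}

The result has limits. The experiments in \cite{RMK,RQK} use periodic domains, and many of them use Fourier collocation. Lemma~\ref{lem:high} needs an increasing weight and a local derivative operator, so it covers neither. Galerkin methods and wide-stencil second derivatives are not treated. The admissible CFL number $\nu_0$ depends on the wave and on $\delta$, and we do not estimate it. For larger HH and BBM-BBM waves, Theorem~\ref{thm:main} reduces the question of linear error growth to the linear stability of the wave itself, which we have not proved.

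\end{document}
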